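\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}

\title{A Tight Parameterized Approximation for the Metric TSP with Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the metric traveling salesperson problem with deadlines, $k$ of the vertices must be reached by given times, and we seek a shortest tour that does so. In 2007, B\"ockenhauer, Hromkovi\v{c}, Kneis, and Kupke gave a $5/2$-approximation algorithm that is fixed-parameter tractable in $k$. They also proved that no constant ratio below $2$ is possible unless $\mathrm P=\mathrm{NP}$. We close this gap. For every $\varepsilon>0$, we give a deterministic $(2+\varepsilon)$-approximation algorithm that meets all deadlines exactly and runs in time $f(k,\varepsilon)$ times a fixed polynomial. The main step is an algorithm for the ordinary metric TSP whose tour has length at most $(2+\varepsilon)\ell(C)-\Lambda$ for every tour $C$, where $\Lambda$ is the perimeter of any $k$-gon inscribed in $C$. We also determine the best ratios for the two path versions of the problem: $2$ if the last vertex is free, and $3$ if it is prescribed.
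\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{TSP with deadlines and its path versions}

Let $G=(V,E)$ be a complete graph with rational lengths $\ell:E\to\mathbb R_{\ge0}$ that obey the triangle inequality. An instance of the metric traveling salesperson problem with deadlines (DlTSP) also has a start vertex $s$, a set $Y\subseteq V\setminus\{s\}$ of $k\ge1$ deadline vertices, and a deadline $d(y)$ for each $y\in Y$. A path $(s=v_1,v_2,\ldots,v_m)$ is \emph{timely} if
\[
\sum_{i=1}^{j-1}\ell(v_iv_{i+1})\le d(v_j)\qquad\text{for every }j\text{ with }v_j\in Y.
\]
DlTSP asks for a timely Hamiltonian path $(v_1,\ldots,v_n)$ that minimizes the length of the tour obtained by returning from $v_n$ to $s$.

We also study two path versions, in which the salesperson does not return. In \emph{free-end DlTSP}, the last vertex is arbitrary. In \emph{fixed-end DlTSP}, it must be a given vertex outside $Y\cup\{s\}$. In all three problems, $\OPT$ denotes the optimum value.

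\subsection{Related work}

Without deadlines, the algorithm of Christofides and Serdyukov~\cite{Chr76,Ser78} has ratio $3/2$, which Karlin, Klein, and Oveis Gharan~\cite{KKO21} improved by a small constant. B\"ockenhauer, Hromkovi\v{c}, Kneis, and Kupke~\cite{BHKK07} showed that DlTSP has no constant-factor approximation in polynomial time when $k$ is unrestricted, unless $\mathrm P=\mathrm{NP}$. With $k$ as a parameter, they obtained ratio $5/2$ in time $k!$ times a polynomial, and they ruled out every constant ratio below $2$. Their algorithm first serves the deadline vertices and then follows a TSP tour, so a better TSP algorithm lowers the ratio $5/2$ by the corresponding amount. We know of no other improvement. The problem called Deadline-TSP in~\cite{BBCM04} is a different one: it maximizes the number of vertices reached in time.

Our approach belongs to a line of work in which the part of an optimum solution that makes progress between distant points is bought at its actual length, and only the remainder incurs an approximation factor. Blum et al.~\cite{BCKLMM07} used this principle for orienteering. Traub, Vygen, and Zenklusen~\cite{TVZ22} used it to reduce the path TSP to TSP, and Traub and Vygen~\cite[Sections~16.4--16.7]{TV24} extended that reduction to a fixed number of paths. These reductions are the closest predecessors of our Theorem~\ref{thm:cover}. They guess edges by dynamic programming over cuts, and the exponent of their running time grows with the number of paths and with $1/\varepsilon$. Blauth, Traub, and Vygen~\cite{BTV23} combined nearly shortest paths with a doubled forest for capacitated vehicle routing. For the multi-depot TSP, fixed-parameter approximation algorithms were given by Deppert, Kaul, and Mnich~\cite{DKM23} and by Zhao, Su, and Xiao~\cite{ZSX26}.

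In his work on the prize-collecting TSP, Alimi~\cite[Theorem~6.1]{Ali26} proved an integrality theorem for $T$-joins that earn a discount on their first passage through each set of a laminar family. Our Section~\ref{sec:flow} transfers his argument from $T$-joins to flows. Finally, Section~\ref{sec:potential} builds a Lipschitz function by successively smaller perturbations. This is a finite, quantitative relative of the Baire category arguments used to study typical Lipschitz maps on rectifiable sets; see, e.g.,~\cite{BT24}.

\subsection{Our results}

Our main result matches the lower bound of~\cite{BHKK07}. Throughout, $0<\varepsilon\le1/2$, and we say that an algorithm runs in \emph{FPT time} if its running time is
\[
2^{2^{O(1/\varepsilon+k\log(1/\varepsilon))}}
\]
times a polynomial in the input size whose degree is an absolute constant.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm that runs in FPT time and, for every feasible DlTSP instance, returns a feasible solution of length at most $(2+\varepsilon)\OPT$.
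\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, the infimum of the ratios achievable in polynomial time is exactly $2$ for every fixed $k\ge2$. The theorem follows from a statement that does not involve deadlines.

\begin{theorem}
\label{thm:cover}
There is a deterministic algorithm that, given $(G,\ell)$, distinct vertices $s,t$, an integer $k\ge1$, and $\varepsilon$, computes in FPT time an $s$-$t$ walk $H$ through all vertices with the following property. For every Hamiltonian path $Q$ starting at $s$ and all vertices $s=z_0,z_1,\ldots,z_k=t$ that appear in this order on $Q$,
\[
\ell(H)\le(2+\varepsilon)\,\ell(Q)-\sum_{i=1}^k\ell(z_{i-1}z_i).
\]
\end{theorem}

The algorithm is given neither $Q$ nor $z_1,\ldots,z_{k-1}$, and $Q$ may continue beyond $t$. If $t$ is a copy of $s$, we obtain the bound for tours stated in the abstract. Theorem~\ref{thm:cover} also settles the path versions.

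\begin{corollary}
\label{cor:paths}
Free-end DlTSP has a $(2+\varepsilon)$-approximation algorithm and fixed-end DlTSP has a $(3+\varepsilon)$-approximation algorithm, both deterministic and running in FPT time. Unless $\mathrm P=\mathrm{NP}$, no constant ratio below $2$ and $3$, respectively, is achievable in polynomial time, even for $k=1$.
\end{corollary}

The lower bounds are short reductions from the Hamiltonian path problem. Appendix~\ref{app:lower} gives them, along with a proof of the known lower bound for DlTSP.

\subsection{Overview of the approach}

\textbf{Two rounds.} As in~\cite{BHKK07}, the salesperson first visits only the deadline vertices and then makes a second round through all vertices. Let $\Lambda$ be the perimeter of the polygon that an optimum tour induces on $Y\cup\{s\}$. The first round costs at most $\Lambda$, so it suffices to find a second round of length about $2\OPT-\Lambda$. If $\Lambda$ is close to $\OPT$, the second round must therefore be nearly optimal.

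\textbf{A long backbone.} We look for a connected spanning multigraph of length about $\OPT$ that consists of an Eulerian \emph{backbone} and a forest. Doubling the forest gives a tour whose length is about $2\OPT$ minus the length of the backbone. Hence we want the backbone to have length about $\Lambda$ or more. To obtain it, we cut the optimum tour into a bounded number of subpaths. We guess their endpoints approximately and buy the edges between consecutive subpaths. We also guess a direction for each subpath, and we ask for a single-commodity flow from the resulting sources to the resulting sinks. A flow and a forest of minimum total length can be computed exactly (Section~\ref{sec:flow}).

\textbf{Keeping the flow long.} A flow is free to match the sources to the sinks in any way, so it could be far shorter than the subpaths that it replaces. We prevent this by a dual certificate. There is a single $1$-Lipschitz function that varies by almost $\Lambda$ along the optimum tour and needs only a bounded number of sample points to do so (Section~\ref{sec:potential}). If every subpath is directed downhill, then every feasible flow is long. This function is used only in the analysis. Section~\ref{sec:cover} combines the two ingredients, and Section~\ref{sec:deadlines} applies the result to deadlines.

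\section{Preliminaries}
\label{sec:prelim}

Distinct vertices may have distance $0$. We put $\ell(vv):=0$ and discard loops whenever they arise. Lengths and degrees of edge multisets count multiplicities, and $\uplus$ denotes the union of multisets. If a multigraph on $V$ is connected and its odd-degree vertices are $s$ and $t$, then its edges form an $s$-$t$ walk. A function $\varphi:V\to\mathbb R$ is $1$-Lipschitz if $|\varphi(u)-\varphi(v)|\le\ell(uv)$ for all $u,v$.

Replace each edge of $G$ by two opposite arcs of the same length. Let $\delta^+(S)$ and $\delta^-(S)$ be the sets of arcs leaving and entering $S\subseteq V$. For $b\in\mathbb Z^V$ with $\sum_vb(v)=0$, a \emph{$b$-flow} is a nonnegative vector $f$ on the arcs with $f(\delta^+(v))-f(\delta^-(v))=b(v)$ for all $v$. Its length is $\ell(f):=\sum_a\ell(a)f(a)$, and $V(f)$ is the set of ends of arcs with positive flow. We write $\chi^v$ for the unit vector of $v$. We will use that minimum-cost flow problems with integral supplies and integral vertex capacities have integral optima, which can be found in polynomial time~\cite{Sch03}.

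\begin{lemma}
\label{lem:weak}
If $f$ is a $b$-flow and $\varphi$ is $1$-Lipschitz, then $\ell(f)\ge\sum_vb(v)\varphi(v)$.
\end{lemma}

\begin{proof}
The right-hand side equals $\sum_{(u,v)}f(u,v)\,(\varphi(u)-\varphi(v))$.
\end{proof}

For $\emptyset\ne U\subseteq V$, let $\mf(U)$ be the minimum length of an edge set $F$ such that every component of $(V,F)$ meets $U$. Such a set is a minimum spanning tree after contracting $U$. For $\theta>0$, let $G_\theta$ be the graph on $V$ formed by the edges of length less than $\theta$. We recall three standard consequences of Kruskal's algorithm.

\begin{lemma}
\label{lem:kruskal}
Let $T$ be a minimum spanning tree of $G$.
\begin{enumerate}
\item[(i)] Every component of $G_\theta$ induces a subtree of $T$.
\item[(ii)] If $uv\in T$ and $\theta\le\ell(uv)$, then $u$ and $v$ lie in different components of $G_\theta$.
\item[(iii)] $\mf(U)=\int_0^\infty|\{\text{components of }G_\theta\text{ disjoint from }U\}|\,d\theta$.
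\end{enumerate}
\end{lemma}

\section{The potential function}
\label{sec:potential}

The map $v\mapsto(\ell(vu))_{u\in V}$ embeds $V$ into $\mathbb R^V$ with the maximum norm $\|\cdot\|$ and preserves distances. We draw edges as straight segments, so that a path in $G$ becomes a curve. A point on a curve always comes with its position along the curve.

We first show that an arbitrarily small perturbation makes a Lipschitz function vary at full speed along a given curve. The perturbation is a sawtooth in the distance from the start of the curve, truncated so that it stays close to the old function.

\begin{lemma}
\label{lem:sawtooth}
Let $\varphi:\mathbb R^V\to\mathbb R$ be $1$-Lipschitz, let $\gamma$ be a curve from $a$ to $a'$, let $\Delta:=\|a-a'\|$, and let $m\ge1$ be an integer. There are points $w_0,\ldots,w_m$ in this order on $\gamma$ and a $1$-Lipschitz function $\varphi':\mathbb R^V\to\mathbb R$ such that $|\varphi'-\varphi|\le\Delta/m$ everywhere and
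\[
\sum_{j=1}^m|\varphi'(w_j)-\varphi'(w_{j-1})|\ge\Delta.
\]
\end{lemma}

\begin{proof}
The case $\Delta=0$ is trivial. Otherwise, put $h:=\Delta/m$, and let $w_j$ be the first point of $\gamma$ at distance $jh$ from $a$. By continuity, these points exist and appear in order. Define $g_0:=\varphi(w_0)$ and, for $j=1,\ldots,m$,
\[
\sigma_j:=\begin{cases}+1&\text{if }\varphi(w_j)\ge g_{j-1},\\-1&\text{otherwise,}\end{cases}
\qquad g_j:=g_{j-1}+\sigma_jh.
\]
Let $\psi:[0,\infty)\to\mathbb R$ interpolate the values $\psi(jh)=g_j$ linearly and be constant beyond $mh$. Then $g(x):=\psi(\|x-a\|)$ is $1$-Lipschitz and $g(w_j)=g_j$. Set
\[
\varphi':=\min\bigl\{\varphi+h,\ \max\{\varphi-h,\ g\}\bigr\}.
\]
Minima and maxima of $1$-Lipschitz functions are $1$-Lipschitz, and $|\varphi'-\varphi|\le h$.

Let $\eta_j:=\varphi'(w_j)-g_j$, so $\eta_0=0$. If $\sigma_j=+1$, then $g_j\le\varphi(w_j)+h$, which gives $\eta_j\ge0$. If $\sigma_j=-1$, then $g_j>\varphi(w_j)-h$, which gives $\eta_j\le0$. Thus $\sigma_j\eta_j=|\eta_j|$ for $j\ge1$, and
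\[
|\varphi'(w_j)-\varphi'(w_{j-1})|
\ge\sigma_j\bigl(g_j-g_{j-1}+\eta_j-\eta_{j-1}\bigr)
\ge h+|\eta_j|-|\eta_{j-1}|.
\]
Summing over $j$ gives at least $mh+|\eta_m|\ge\Delta$.
\end{proof}

We now treat $k$ consecutive parts of a path one after another. Each perturbation is so much finer than the previous ones that it barely affects them, no matter how the parts lie relative to each other.

\begin{lemma}
\label{lem:potential}
Let $Q'$ be an $s$-$t$ path with $s\ne t$, let $s=z_0,\ldots,z_k=t$ appear in this order on $Q'$, and put $\Lambda:=\sum_{i=1}^k\ell(z_{i-1}z_i)$. For every integer $q\ge1$, there are a $1$-Lipschitz function $\varphi:V\to\mathbb R$ and a set $D_0$ of at most $(2q+1)^k$ edges of $Q'$ with the following property. Let $D_0\subseteq D\subseteq E(Q')$, and let $a_j$ and $a'_j$, for $j=1,\ldots,r$, be the first and last vertices of the subpaths left after deleting $D$ from $Q'$. Then
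\[
\ell(D)+\sum_{j=1}^r|\varphi(a_j)-\varphi(a'_j)|\ge(1-1/q)\Lambda.
\]
\end{lemma}

\begin{proof}
Put $B:=2q+1$ and $\Delta_i:=\ell(z_{i-1}z_i)$. Start with the zero function. For $i=1,\ldots,k$, apply Lemma~\ref{lem:sawtooth} with $m=B^{i-1}$ to the current function and to the part of $Q'$ from $z_{i-1}$ to $z_i$. Call the points provided by the lemma \emph{samples}, and call each pair $(w_{j-1},w_j)$ a \emph{step}. The value of a step is the absolute difference of the current function at its two points.

Iteration $i$ creates steps of total value at least $\Delta_i$. There are $(B^{i-1}-1)/(B-1)\le B^{i-1}/(2q)$ earlier steps, and each loses at most $2\Delta_i/B^{i-1}$ of its value. So the total value increases by at least $(1-1/q)\Delta_i$. Under the final function $\varphi$, it is at least $(1-1/q)\Lambda$.

Since $B\ge3$, the number of samples is at most $(B^k-1)/(B-1)+k\le B^k$. For each sample, put into $D_0$ one edge of $Q'$ on which it lies.

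Given $D\supseteq D_0$, list all samples and all vertices $a_j,a'_j$ in their order along $Q'$. Let $\Sigma$ be the sum of the absolute differences of $\varphi$ between consecutive entries. The steps occupy nonoverlapping intervals of $Q'$, so $\Sigma\ge(1-1/q)\Lambda$. Every sample lies on an edge of $D$. The part of the list along such an edge contributes at most the length of the edge to $\Sigma$, because $\varphi$ is $1$-Lipschitz. The remaining contributions are the terms $|\varphi(a_j)-\varphi(a'_j)|$.
\end{proof}

\section{The flow-and-forest algorithm}
\label{sec:flow}

Fix a nonempty set $R\subseteq V$ of roots and a vector $b\in\mathbb Z^V$ that sums to zero and vanishes outside $R$. A $b$-flow is \emph{rooted} if it is integral and every connected component of its support contains a root. We want to minimize the length of a rooted flow plus the length of a forest that attaches all other vertices to the flow or to a root.

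\begin{lemma}
\label{lem:flow}
A rooted $b$-flow $g$ that minimizes $\ell(g)+\mf(R\cup V(g))$ can be computed in polynomial time.
\end{lemma}

We extend the objective to a convex function on fractional flows and show that its minimum is attained by a rooted flow. The reduced lengths, the contraction of sets that are passed at most once, and the movement toward an integral solution follow Alimi's treatment of $T$-joins~\cite{Ali26}. His theorem does not cover flows, so we give a full proof.

Let $\cL$ be the family of all sets $S\subseteq V\setminus R$ that are a component of $G_\theta$ for some $\theta>0$. This family is laminar. For $S\in\cL$, let $2\lambda_S$ be the length of the interval of those $\theta$. For an edge $uv$, and for its two arcs, define the reduced length
\[
\bar\ell(uv):=\ell(uv)-\sum_{S\in\cL:\ |S\cap\{u,v\}|=1}\lambda_S.
\]
For each $\theta$, at most two components of $G_\theta$ separate $u$ from $v$, and none does if $\theta>\ell(uv)$. Hence $\bar\ell\ge0$.

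Fix a minimum spanning tree $T$. Suppose that $uv\in T$ has both ends in some $S\in\cL$. By Lemma~\ref{lem:kruskal}(ii), for every $\theta\le\ell(uv)$, the vertices $u$ and $v$ lie in two different components of $G_\theta$. Both are subsets of $S$ and therefore belong to $\cL$. Thus $\bar\ell(uv)=0$. Together with Lemma~\ref{lem:kruskal}(i), this shows that
\begin{equation}
\label{eq:free}
\text{every $S\in\cL$ induces a subtree $T[S]$ whose edges have reduced length $0$.}
\end{equation}

For a $b$-flow $f$ and $S\in\cL$, write $f\langle S\rangle:=f(\delta^+(S))$. Since $b$ vanishes on $S$, this also equals $f(\delta^-(S))$. So $\ell(f)=\bar\ell(f)+\sum_{S\in\cL}2\lambda_Sf\langle S\rangle$. Define
\begin{equation}
\label{eq:psi}
\Psi(f):=\bar\ell(f)+\sum_{S\in\cL}2\lambda_S\max\{1,f\langle S\rangle\}
=\ell(f)+\sum_{S\in\cL}2\lambda_S\max\{0,1-f\langle S\rangle\}.
\end{equation}
If $f$ is rooted, then $f\langle S\rangle\ge1$ when $S$ meets $V(f)$, and $f\langle S\rangle=0$ otherwise. By Lemma~\ref{lem:kruskal}(iii),
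\begin{equation}
\label{eq:rooted}
\Psi(f)=\ell(f)+\mf(R\cup V(f))\qquad\text{for every rooted $b$-flow $f$.}
\end{equation}

Let $\Psi^*$ be the minimum of $\Psi$ over all fractional $b$-flows. For $\cK\subseteq\cL$, call a $b$-flow $f$ \emph{$\cK$-capped} if $f\langle S\rangle\le1$ for all $S\in\cK$. Call $\cK$ \emph{admissible} if some $\cK$-capped flow attains $\Psi^*$. Admissibility can be tested by linear programming, and it is inherited by subfamilies.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Compute an inclusionwise maximal admissible family $\cK$ greedily, and let $\cM$ consist of its maximal sets. These sets are pairwise disjoint. Let $\cK'$ be the family of all $S\in\cL$ contained in a set of $\cM$. Thus $\cK\subseteq\cK'$.

Consider the network obtained by contracting every $M\in\cM$ to a vertex of capacity $1$ and deleting the arcs inside $M$. Every $\cK$-capped flow restricts to a feasible $b$-flow in this network. Conversely, we can \emph{lift} a feasible $b$-flow in the network to $G$. At each $M$, pair the entering flow with the leaving flow, and route each pair along the corresponding path of $T[M]$. The lift of an integral flow is integral.

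By~\eqref{eq:free}, these paths have reduced length $0$. Moreover, if $S\in\cL$ and $S\subseteq M$, then a path of $T[M]$ meets the subtree $T[S]$ in a subpath or not at all. Hence each passage through $M$ leaves $S$ at most once, and the lift is $\cK'$-capped. For $S\in\cL\setminus\cK'$, laminarity implies that no arc inside a set of $\cM$ leaves $S$. So replacing a $\cK$-capped flow $f$ by the lift of its restriction yields a $\cK'$-capped flow, does not increase $\bar\ell(f)$, and preserves $f\langle S\rangle$ for all $S\in\cL\setminus\cK'$. In particular, it does not increase $\Psi$. Therefore $\cK'$ is admissible, and $\cK'=\cK$ by maximality.

Next, consider the affine function
\[
\Psi_0(f):=\bar\ell(f)+\sum_{S\in\cK}2\lambda_S+\sum_{S\in\cL\setminus\cK}2\lambda_Sf\langle S\rangle.
\]
By the preceding paragraph, minimizing $\Psi_0$ over the $\cK$-capped flows is a minimum-cost flow problem with nonnegative costs in the contracted network. Compute an integral optimum, and let $g$ be its lift. We claim that $\Psi(g)=\Psi^*$.

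Let $f$ be a $\cK$-capped flow with $\Psi(f)=\Psi^*$. Since $\cK$ is maximal, $f\langle S\rangle>1$ for all $S\in\cL\setminus\cK$. So $\Psi_0(g)\le\Psi_0(f)=\Psi^*$. Suppose that $g\langle S\rangle\le1$ for some $S\in\cL\setminus\cK$. Move along the segment from $f$ to $g$, and stop at the first flow $f'$ with $f'\langle S'\rangle=1$ for some $S'\in\cL\setminus\cK$. Then $f'$ is $\cK$-capped and $f'\langle S\rangle\ge1$ for all $S\in\cL\setminus\cK$. Hence $\Psi(f')=\Psi_0(f')\le\Psi^*$. This makes $\cK\cup\{S'\}$ admissible, a contradiction. Thus $g\langle S\rangle>1$ for all $S\in\cL\setminus\cK$, and $\Psi(g)=\Psi_0(g)\le\Psi^*$, as claimed.

Finally, cancel all directed cycles in $g$. The first expression in~\eqref{eq:psi} is nondecreasing in every coordinate, so $\Psi(g)$ does not increase. Now $g$ is a sum of paths between roots, and hence is rooted. By~\eqref{eq:rooted}, it is optimal among all rooted $b$-flows. The computation consists of $O(|V|)$ linear programs of polynomial size, one minimum-cost flow problem, and the cancellation of cycles.
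\end{proof}

\section{The covering algorithm}
\label{sec:cover}

We now describe the algorithm of Theorem~\ref{thm:cover}. Let $\mu$ be the length of a minimum spanning tree of $G$, and set
\[
q:=\lceil17/\varepsilon\rceil,\qquad N:=(2q+1)^k+2,\qquad P:=2^qN,\qquad\rho:=\frac{\mu}{qP}.
\]
Let $\Gamma_0\subseteq V$ be a maximal set of vertices with pairwise distances greater than $\rho$, and put $\Gamma:=\Gamma_0\cup\{s,t\}$. Every vertex is within distance $\rho$ of $\Gamma$. If $|\Gamma_0|\ge2$, then doubling and shortcutting a minimum spanning tree gives a tour on $\Gamma_0$ of length at most $2\mu$, so $|\Gamma_0|\rho<2\mu$. In all cases, $|\Gamma|\le2qP+2$.

A \emph{guess} consists of integers $1\le r\le p\le P$, vertices $x_1,y_1,\ldots,x_p,y_p\in\Gamma$ with $x_1=s$ and $y_r=t$, and signs $\sigma_1,\ldots,\sigma_r\in\{+1,-1\}$. The pair $(x_j,y_j)$ is meant to approximate the ends of the $j$-th subpath of the unknown path $Q$. The first $r$ subpaths form the part of $Q$ up to $t$, and the signs give their directions. Algorithm~\ref{alg:cover} builds one walk for each guess.

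\begin{algorithm}[ht]
\caption{\textsc{Cover}$(G,\ell,s,t,k,\varepsilon)$}
\label{alg:cover}
\For{each guess}{
$R\gets\{x_1,y_1,\ldots,x_p,y_p\}$ and $b\gets\sum_{j=1}^r\sigma_j(\chi^{x_j}-\chi^{y_j})$\;
$X\gets$ the multiset of the edges $y_jx_{j+1}$ with $1\le j<r$\;
compute $g$ by Lemma~\ref{lem:flow}, and let $J$ be its underlying edge multiset\;
$F\gets$ an edge set attaining $\mf(R\cup V(g))$\;
$K\gets$ a shortest edge set such that $(V,X\uplus J\uplus F\uplus K)$ is connected\;
record the candidate $X\uplus J\uplus F\uplus F\uplus K\uplus K$\;
}
\Return a shortest candidate, traversed from $s$ to $t$\;
\end{algorithm}

\begin{lemma}
\label{lem:feasible}
Every candidate is an $s$-$t$ walk through all vertices, and Algorithm~\ref{alg:cover} runs in FPT time.
\end{lemma}

\begin{proof}
A candidate is connected by the choice of $K$. Modulo $2$, the degree of $v$ in $J$ equals $b(v)$, and hence the number of occurrences of $v$ among $x_1,y_1,\ldots,x_r,y_r$. Its degree in $X$ has the parity of the number of its occurrences in the same list without $x_1$ and $y_r$. So the odd-degree vertices of the candidate are $x_1=s$ and $y_r=t$.

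There are at most $P^2(2|\Gamma|^2)^P=2^{O(P\log P)}$ guesses, and $\log P=O(1/\varepsilon+k\log(1/\varepsilon))$. Each guess takes time polynomial in $P$ and the input size.
\end{proof}

For the analysis, fix $Q$ and $z_0,\ldots,z_k$ as in Theorem~\ref{thm:cover}. Put $W:=\ell(Q)$ and $\Lambda:=\sum_{i=1}^k\ell(z_{i-1}z_i)$, so that $\mu\le W$ and $\Lambda\le W$. Let $Q'$ be the part of $Q$ from $s$ to $t$, and let $\varphi$ and $D_0$ be given by Lemma~\ref{lem:potential} for $Q'$ and $q$.

We will cut $Q$ at the edges of $D_0$ and at some of its longest edges. Cutting the long edges keeps the set $K$ short.

\begin{lemma}
\label{lem:cut}
There is a set $D\subseteq E(Q)$ that contains $D_0$ and the edge of $Q$ following $t$, if there is one, such that $p:=|D|+1\le P$ and any at most $p$ edges of $E(Q)\setminus D$ have total length at most $W/q$.
\end{lemma}

\begin{proof}
Sort the edges of $Q$ by nonincreasing length, and pad the list with dummy edges of length $0$. Split the beginning of the list into consecutive blocks $E_0,\ldots,E_{q-1}$ with $|E_i|=2^iN$. Some block $E_i$ has length at most $W/q$. Let $D$ consist of $D_0$, the edge following $t$ (if any), and all edges of $Q$ in $E_0\cup\dots\cup E_{i-1}$. Then
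\[
p\le(2q+1)^k+2+(2^i-1)N=2^iN=|E_i|\le P.
\]
Since $E_i$ consists of the $|E_i|$ longest edges outside the earlier blocks, any at most $p$ edges of $E(Q)\setminus D$ have total length at most $\ell(E_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:feasible}, it remains to exhibit one good guess. Take $D$ and $p$ from Lemma~\ref{lem:cut}, and put $D_1:=D\cap E(Q')$ and $D_2:=D\setminus D_1$. Deleting $D$ splits $Q$ into subpaths $A_1,\ldots,A_p$, some of which may be single vertices. Let $A_j$ run from $a_j$ to $a'_j$. Then $a_1=s$, and $a'_r=t$ for some $r$.

Choose $x_j,y_j\in\Gamma$ within distance $\rho$ of $a_j,a'_j$, respectively, with $x_1=s$ and $y_r=t$. For $j\le r$, let $\sigma_j:=+1$ if $\varphi(x_j)\ge\varphi(y_j)$, and $\sigma_j:=-1$ otherwise. We bound the four parts of the candidate for this guess. Let $\hat A_j$ be the walk that goes from $x_j$ to $a_j$, follows $A_j$, and then goes to $y_j$.

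\emph{The guessed edges.} Let $X'$ be the multiset of the edges $y_jx_{j+1}$ with $r\le j<p$. The edges of $D$ are the edges $a'_ja_{j+1}$, so
\begin{equation}
\label{eq:X}
\ell(X)\le\ell(D_1)+2p\rho\qquad\text{and}\qquad\ell(X')\le\ell(D_2)+2p\rho.
\end{equation}

\emph{The flow and the forest.} For each $j\le r$, send one unit along $\hat A_j$, forward if $\sigma_j=+1$ and backward otherwise. This defines a rooted $b$-flow $f^*$. Every vertex outside $R\cup V(f^*)$ lies on a walk $\hat A_j$ with $j>r$, and the ends of these walks are roots. Hence $\mf(R\cup V(f^*))\le\sum_{j>r}\ell(\hat A_j)$. Lemma~\ref{lem:flow} gives
\begin{equation}
\label{eq:JF}
\ell(J)+\ell(F)\le\sum_{j=1}^p\ell(\hat A_j)\le W-\ell(D_1)-\ell(D_2)+2p\rho.
\end{equation}

\emph{The flow is long.} By the choice of the signs, $\sum_vb(v)\varphi(v)=\sum_{j\le r}|\varphi(x_j)-\varphi(y_j)|$. Apply Lemma~\ref{lem:weak}, and then Lemma~\ref{lem:potential} to the set $D_1\supseteq D_0$. We obtain
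\begin{equation}
\label{eq:J}
\ell(J)\ge\sum_{j=1}^r|\varphi(a_j)-\varphi(a'_j)|-2p\rho\ge(1-1/q)\Lambda-\ell(D_1)-2p\rho.
\end{equation}

\emph{The connecting edges.} Every component of $(V,J\uplus F)$ contains a root. The edges of $X\uplus X'$ join $y_j$ to $x_{j+1}$ for every $j<p$, so $(V,X\uplus X'\uplus J\uplus F)$ has at most $p+1$ components. The walks $\hat A_j$ together with $X\uplus X'$ form one walk through all vertices. Thus at most $p$ edges of the walks $\hat A_j$ suffice to connect these components. Each such edge has length at most $\rho$ or belongs to $E(Q)\setminus D$. By Lemma~\ref{lem:cut} and~\eqref{eq:X},
\begin{equation}
\label{eq:K}
\ell(K)\le\ell(X')+p\rho+W/q\le\ell(D_2)+3p\rho+W/q.
\end{equation}

The length of the candidate is $\ell(X)+2\bigl(\ell(J)+\ell(F)\bigr)-\ell(J)+2\ell(K)$. When we substitute \eqref{eq:X}--\eqref{eq:K}, the terms $\ell(D_1)$ and $\ell(D_2)$ cancel, and we obtain the upper bound
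\[
2W-(1-1/q)\Lambda+2W/q+14p\rho.
\]
Since $\Lambda\le W$ and $p\rho\le\mu/q\le W/q$, this is at most $2W-\Lambda+17W/q\le(2+\varepsilon)W-\Lambda$.
\end{proof}

\section{Meeting the deadlines}
\label{sec:deadlines}

Call an ordering $(z_1,\ldots,z_k)$ of $Y$ timely if the path $(s,z_1,\ldots,z_k)$ is timely. By the triangle inequality, every feasible solution visits $Y$ in a timely order. Conversely, a timely ordering extends to a feasible solution by appending the other vertices. We enumerate all $k!$ orderings, which in particular decides feasibility.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Among the closed walks $(s,z_1,\ldots,z_k,s)$ given by timely orderings, let $H_1$ be a shortest one. Add a copy $s'$ of $s$ to $G$, and apply Theorem~\ref{thm:cover} to $s$ and $s'$ with parameter $k+1$. Identifying $s'$ with $s$ turns the output into a closed walk $H_2$ from $s$ through all vertices. Follow $H_1$ and then $H_2$, keeping only the first visit to each vertex and the final return to $s$. The resulting tour begins with the deadline vertices in a timely order, so it is feasible. Its length is at most $\ell(H_1)+\ell(H_2)$.

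Let an optimum tour visit $Y$ in the order $z_1^*,\ldots,z_k^*$, and let $\Lambda$ be the length of the closed walk $(s,z_1^*,\ldots,z_k^*,s)$. This ordering is timely, so $\ell(H_1)\le\Lambda$. The optimum tour corresponds to a Hamiltonian $s$-$s'$ path of length $\OPT$ on which $s,z_1^*,\ldots,z_k^*,s'$ appear in this order. Hence $\ell(H_2)\le(2+\varepsilon)\OPT-\Lambda$. Adding the two bounds proves the theorem.
\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:paths}]
Let an optimum path visit $Y$ in the order $z_1^*,\ldots,z_k^*$, and now let $\Lambda$ be the length of the path $(s,z_1^*,\ldots,z_k^*)$.

In the free-end version, try every $t\in Y$ that is last in some timely ordering. Follow a shortest timely ordering that ends at $t$, and then traverse the $s$-$t$ walk of Theorem~\ref{thm:cover} backward. Keep only the first visit to each vertex, and return the best path found. For $t=z_k^*$, the length is at most $\Lambda+(2+\varepsilon)\OPT-\Lambda$.

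In the fixed-end version, let $u$ be the prescribed last vertex. Follow the closed walk $H_1$ from the previous proof, which has length at most $\Lambda+\ell(z_k^*s)\le\Lambda+\OPT$. Continue with the $s$-$u$ walk of Theorem~\ref{thm:cover} for parameter $k+1$, which has length at most $(2+\varepsilon)\OPT-\Lambda$. Keep the last visit to $u$ and the first visit to every other vertex. The result is feasible and has length at most $(3+\varepsilon)\OPT$.
\end{proof}

\begin{remark}
These proofs use the deadlines only to decide which orderings of $Y$ are allowed. The same guarantees therefore hold if the vertices of $Y$ have time windows and precedence constraints among themselves, provided that waiting is allowed and the objective is the distance traveled.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Unless $\mathrm P=\mathrm{NP}$, the approximation threshold of the metric TSP with $k\ge2$ deadlines is $2$, and it can be approached in fixed-parameter time. The thresholds of the free-end and fixed-end versions are $2$ and $3$.

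Two questions remain. We do not know whether the ratio $2$ itself can be attained. Also, our running time is doubly exponential in $k$, because Lemma~\ref{lem:potential} uses exponentially many samples. A version of that lemma with polynomially many samples would reduce the dependence on $k$ to $2^{\mathrm{poly}(k)}$ for fixed $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{Ali26}
M.~Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.

\bibitem{BBCM04}
N.~Bansal, A.~Blum, S.~Chawla, and A.~Meyerson. Approximation algorithms for deadline-TSP and vehicle routing with time-windows. In \emph{Proc.\ STOC}, 2004.

\bibitem{BT24}
D.~Bate and J.~Tak\'a\v{c}. Typical Lipschitz images of rectifiable metric spaces. \emph{Journal f\"ur die reine und angewandte Mathematik}, 2024.

\bibitem{BTV23}
J.~Blauth, V.~Traub, and J.~Vygen. Improving the approximation ratio for capacitated vehicle routing. \emph{Mathematical Programming}, 197:451--497, 2023.

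\bibitem{BCKLMM07}
A.~Blum, S.~Chawla, D.~R. Karger, T.~Lane, A.~Meyerson, and M.~Minkoff. Approximation algorithms for orienteering and discounted-reward TSP. \emph{SIAM Journal on Computing}, 37(2):653--670, 2007.

\bibitem{BHKK07}
H.-J. B\"ockenhauer, J.~Hromkovi\v{c}, J.~Kneis, and J.~Kupke. The parameterized approximability of TSP with deadlines. \emph{Theory of Computing Systems}, 41(3):431--444, 2007.

\bibitem{Chr76}
N.~Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical Report 388, Carnegie Mellon University, 1976.

\bibitem{DKM23}
M.~Deppert, M.~Kaul, and M.~Mnich. A $(3/2+\varepsilon)$-approximation for multiple TSP with a variable number of depots. In \emph{Proc.\ ESA}, 2023.

\bibitem{KKO21}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. In \emph{Proc.\ STOC}, 2021.

\bibitem{Sch03}
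A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Ser78}
A.~I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy}, 17:76--79, 1978.

\bibitem{TV24}
V.~Traub and J.~Vygen. \emph{Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press, 2024.

\bibitem{TVZ22}
V.~Traub, J.~Vygen, and R.~Zenklusen. Reducing path TSP to TSP. \emph{SIAM Journal on Computing}, 51(3), 2022.

\bibitem{ZSX26}
J.~Zhao, Y.~Su, and M.~Xiao. Improved approximation algorithms for the multiple-depot split delivery vehicle routing problem. arXiv:2601.01841, 2026.

\end{thebibliography}

\appendix

\section{Lower bounds}
\label{app:lower}

We prove the lower bounds in Corollary~\ref{cor:paths}. The same construction gives the lower bound for DlTSP due to B\"ockenhauer et al.~\cite{BHKK07}, which we include for completeness.

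Let $G_0$ be a graph on a set $V_0$ of $m\ge2$ vertices, and let $a\in V_0$. It is NP-complete to decide whether $G_0$ has a Hamiltonian path starting at $a$. Let $L\ge m$ be an integer. In each construction, $V$ consists of $V_0$ and two further vertices, and every vertex $v$ has a position $x(v)\in\{0,L,2L\}$. For distinct $v,w$, put
\[
\ell(vw):=|x(v)-x(w)|+\begin{cases}2&\text{if $v,w\in V_0$ are nonadjacent in $G_0$,}\\1&\text{otherwise.}\end{cases}
\]
This is a sum of two functions that obey the triangle inequality.

\medskip\noindent
\textbf{Tours.} Add $s$ and $t$ at position $0$, and place $V_0$ at position $L$. Let $d(a):=L+1$ and $d(t):=2L+m+1$. The first deadline forces $a$ to follow $s$ immediately. A Hamiltonian path of $G_0$ from $a$ gives a feasible tour of length $2L+m+2$. If there is no such path, then visiting all of $V_0$ before $t$ misses the deadline of $t$. So every feasible tour returns to $V_0$ after $t$ and has length at least $4L$.

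\medskip\noindent
\textbf{Free end.} Let $s:=a$, and place $V_0$ at position $0$. Add $t$ at position $L$ and $u$ at position $2L$, and let $d(t):=L+m$. A Hamiltonian path of $G_0$ from $a$ gives a solution of length $2L+m+1$. Visiting $u$ before $t$ takes time at least $3L>d(t)$. If $G_0$ has no Hamiltonian path from $a$, then some vertex of $V_0$ must also come after $t$. In either order, visiting this vertex and $u$ from $t$ costs at least $3L$, so the total length is at least $4L$.

\medskip\noindent
\textbf{Fixed end.} Use the previous construction, but place $u$ at position $L$ and prescribe it as the last vertex. A Hamiltonian path of $G_0$ from $a$ gives a solution of length $L+m+1$. Otherwise, every feasible solution goes to $t$, back to $V_0$, and on to $u$, and so has length at least $3L$.

\medskip
All these instances are feasible. For any fixed ratio below $2$, $2$, and $3$, respectively, taking $L$ to be a large enough constant multiple of $m$ makes the gap between the two cases exceed that ratio. A polynomial-time algorithm with that ratio would therefore solve the Hamiltonian path problem. The first construction has two deadline vertices, and the others have one. To obtain any larger fixed $k$, give further vertices deadlines that are too large to matter.

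\end{document}
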